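\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\renewcommand{\Re}{{\rm Re}\,}
\def\d{\partial}
\allowdisplaybreaks

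\title{\Large\bfseries\textsc{Microlocally symmetrizable hyperbolic systems under\\ an integral log-Lipschitz condition along causal curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize Colombini, Del Santo, Fanelli and M\'etivier proved that a first order hyperbolic system is well-posed, with a finite loss of derivatives, if its coefficients and its microlocal symmetrizer are log-Lipschitz continuous. We show that the log-Lipschitz inequality is needed only after integration along causal curves, that is, curves of speed at most $c$, where $c$ is any number larger than the characteristic speeds. The coefficients may then be discontinuous in time and in space. The loss is at most proportional to the constant in front of the logarithm. In particular, no loss occurs if the coefficients have bounded variation along causal curves, however large the variation is. Examples show that the bound on the loss is optimal up to a constant factor, and that $c$ cannot be smaller than the largest characteristic speed.}

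\paragraph*{Mathematics Subject Classification:}{\small 35L45 (primary); 35B45, 35B65, 35R05 (secondary).}

\paragraph*{Keywords:}{\small hyperbolic systems, microlocal symmetrizer, integral log-Lipschitz condition, discontinuous coefficients, loss of derivatives.}

\section{Introduction}

This paper deals with the Cauchy problem on $[0,T]\times\R^n$ for $m\times m$ systems
\begin{equation}\label{def:L}
Lu\,=\,\d_tu+\sum_{j=1}^nA_j(t,x)\,\d_ju+B(t,x)\,u
\end{equation}
which have rough coefficients and admit a microlocal symmetrizer $S(t,x,\xi)$, smooth in $\xi$.

When the $A_j$'s and $S$ are Lipschitz in $(t,x)$, the problem is well-posed in $L^2$ (see \cite{M-2008}, and \cite{M-2014} for symmetrizers which are less regular in $\xi$). In \cite{CDFM}, Colombini, Del Santo, Fanelli and M\'etivier treated the case where the $A_j$'s and $S$ are log-Lipschitz and $B$ is $\g$-H\"older continuous in $x$. Their main theorem states that, for $0<s<\g$, there are $\beta>0$ and $T_*>0$ such that
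\begin{equation}\label{est:CDFM}
\sup_{t\le T_*}\|u(t)\|_{H^{s-\beta t}}\,\le\,C\Big(\|u(0)\|_{H^s}+\int_0^{T_*}\|Lu(\tau)\|_{H^{s-\beta\tau}}\,d\tau\Big).
\end{equation}
For wave operators, estimates of this kind are due to Colombini and Lerner \cite{C-L} and to Colombini and M\'etivier \cite{C-M}. By the counterexamples of \cite{C-M-2015}, no weaker modulus of continuity can be allowed.

However, the work of Colombini, De Giorgi and Spagnolo \cite{C-DG-S}, from which the subject started, does not use a modulus of continuity. For wave operators whose coefficients depend only on time, a finite loss is obtained there under the integral condition
\begin{equation}\label{hyp:CDGS}
\int_0^{T-\tau}|a(t+\tau)-a(t)|\,dt\,\le\,K\,\tau\log(1+1/\tau),
\end{equation}
and no loss if $a$ has bounded variation. Integral conditions of Zygmund type were considered by Tarama \cite{Tar} and, for systems, in \cite{CDFM-Z}; local questions for such rough systems are studied in \cite{F}. These results rest on the Fourier transform in $x$. For $x$-dependent coefficients, the hypotheses we know of are uniform in $x$ at each time. This is also true of the recent papers \cite{C-DS-F} and \cite{C-R}, which allow fast oscillations near $t=0$. Such hypotheses single out the hyperplanes $\{t={\rm const}\}$, and they exclude even a function $a(t-\xi\cdot x)$ with $\xi\neq0$ small and $a$ a step function.

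\medbreak
Our purpose is to find the form that \eqref{hyp:CDGS} takes for the operator \eqref{def:L}. Writing $\ba=(A_1,\dots,A_n,S)$, we ask that
\begin{equation}\label{intro:hyp}
\int_\Gamma|\ba(z+h)-\ba(z)|\,dt\,\le\,|h|\Big(K_1+K\log\frac1{|h|}\Big)
\end{equation}
on every curve $\Gamma$ of speed at most $c$, for some $c$ larger than the characteristic speeds. Theorem \ref{th:main} gives existence, uniqueness and an energy estimate in the whole range $0<s<\g$, with a loss of $C_*K$ derivatives, as long as this loss is smaller than $s$. The constant $K_1$ is arbitrary and does not contribute to the loss. Inequality \eqref{est:CDFM} is a special case. Theorem \ref{th:sharp} shows that integrals along causal curves are the right quantity: any prescribed profile of the log-Lipschitz constant can produce a loss comparable to its integral along a given curve slower than the waves.

The proof in \cite{CDFM} uses an energy whose Sobolev index decreases with time, at a rate which dominates the errors on each hyperplane $\{t={\rm const}\}$. Under \eqref{intro:hyp} there is no such rate. We regularize the coefficients at a scale $\veps$ linked to the frequency, as in \cite{C-DG-S}, and we cut the strip into $O(1+K\log(1/\veps))$ slabs in which they vary little along causal curves. The slabs are bounded by Lipschitz graphs which depend on $\veps$ and may touch each other. The main point is that crossing one slab costs a fixed factor. To prove this we use a microlocal energy whose flux is positive through every spacelike graph, together with a decay estimate obtained by freezing the coefficients, in the manner of Campanato's approach to Schauder theory. For existence, we approximate $\ba$ by functions which are constant on cells with spacelike faces. Meshes of this type are known in numerical analysis under the name of tent pitching.

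\medbreak
The hypotheses and the statements are given in Section \ref{s:results}. Section \ref{s:tools} contains the properties of the norms we use and the construction of the flux. Well-posedness is proved in Section \ref{s:wp}, and optimality in Section \ref{s:sharp}.

\subsection*{Notations}
We write $z=(t,x)$, $\Delta_hu=u(\cdot+h)-u$ for $h\in\R^{1+n}$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. The gradient $\nabla$ is taken in $z$, and a repeated index $j$ is summed from $1$ to $n$. Mean values are denoted by $\avg$. For $\phi:\R^n\to\R$ we set $u_\phi(x)=u(\phi(x),x)$. The operators $J_r$ and $P_r$ are the standard mollifiers in $z$ and in $x$ respectively, with smooth nonnegative kernels supported in the ball of radius $r$. Sums over scales run over powers of $2$.

\section{Basic definitions and main results}\label{s:results}

\subsection{The hypotheses}

We fix a large integer $N$, depending only on $n$. Let $E$ be the Banach space of the $\ba=(A_1,\dots,A_n,S)$, where the $A_j$'s are complex $m\times m$ matrices and $S$ is a matrix function of class $\mc C^N$ on the unit sphere of $\R^n$. Its norm $|\ba|$ is the largest of the norms of the components. We extend $S$ by homogeneity of degree $0$ and we set $\mc A(\xi)=\xi_jA_j$.

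\begin{defin}
Given $K_0\ge1$ and $c_0>0$, we denote by $\mc P$ the set of the $\ba\in E$ such that $|\ba|\le K_0$ and, for all $\xi\ne0$:
\begin{itemize}
\item $S(\xi)$ and $S(\xi)\mc A(\xi)$ are self-adjoint, and $S(\xi)\ge K_0^{-1}\Id$;
\item the eigenvalues of $\mc A(\xi)$ have modulus at most $c_0|\xi|$.
\end{itemize}
\end{defin}

\begin{defin}
Fix $c>c_0$. A \emph{causal curve} is a curve $t\mapsto(t,y(t))$ with $y$ Lipschitz and $|y'|\le c$. We denote by $\mc G$ the set of the Lipschitz functions $\phi:\R^n\to\R$ with $|\nabla_x\phi|\le1/c$.
\end{defin}

We make the following assumptions on \eqref{def:L}.
\begin{itemize}
\item[\bf(H-1)] There is a symmetrizer $S$ such that $\ba(z)=(A_1(z),\dots,A_n(z),S(z,\cdot))$ is a Borel function from $[0,T]\times\R^n$ to $\mc P$.
\item[\bf(H-2)] There are $K_1,K\ge0$ such that, for every causal curve and every $0<|h|\le1$,
$$
\int\big|\Delta_h\ba(t,y(t))\big|\,dt\,\le\,|h|\Big(K_1+K\log\frac1{|h|}\Big).
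$$
The integral extends to the times for which the integrand is defined.
\item[\bf(H-3)] $B\in L^\infty([0,T];\mc C^\g(\R^n))$ for some $0<\g<1$, with norm at most $K_2$.
\end{itemize}
The increments of $S$ are thus measured together with some $\xi$-derivatives, as in the symbol classes used in \cite{CDFM}. A constant is called \emph{structural} if it depends only on $n$, $m$, $K_0$, $c_0$, $c$, $\g$ and on the Sobolev index $s$.

\begin{ex}
Let $\Phi$ be a Lipschitz map with values in $\mc P$, and let
$$
\ba(t,x)=\Phi\big(b_1(t-\phi_1(x)),\dots,b_k(t-\phi_k(x))\big),
$$
where the $\phi_i$'s have Lipschitz constants smaller than $1/c$. Along a causal curve, each $t-\phi_i(x)$ is a bi-Lipschitz parameter. Hence \textbf{(H-2)} holds with $K=0$ if the $b_i$'s have bounded variation. In this case $\ba$ may jump across a dense family of Lipschitz hypersurfaces which cross each other. If the $\phi_i$'s are affine, \textbf{(H-2)} holds as soon as the $b_i$'s satisfy \eqref{hyp:CDGS} on $\R$. In general $\sup_x|\Delta_h\ba(t,x)|$ does not tend to $0$ with $h$, for any $t$.
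\end{ex}

\subsection{The Cauchy problem}

Since the coefficients can jump across spacelike graphs, solutions must have traces on them. For $u$ measurable on $\R^{1+n}$ we set
$$
\|u\|_X\,=\,\sup_{\phi\in\mc G}\ \esup_{\tau\in\R}\ \|u_{\phi+\tau}\|_{L^2(\R^n)},
$$
and for $0<\alpha<1$ we denote by $\mc X^\alpha$ the space of the $u\in X$ such that $\|\Delta_hu\|_X\le C|h|^\alpha$ for all $h$. A function on $[0,T]\times\R^n$ is said to be in $\mc X^\alpha$ if its extension by its values at $t=0$ and $t=T$ is. The inequality
$$
\int\sup_t|u(t,x)|^2\,dx\,\le\,C\,\|u\|_{L^2}\|u\|_{H^1},
$$
valid on any strip, shows that $H^1(]0,T[\times\R^n)\subset\mc X^{1/2}$. The products $A_j\d_ju$ below are defined as $\lim_{r\to0}A_j\d_jP_ru$; see Lemma \ref{l:product}.

\begin{thm}\label{th:main}
Assume \emph{\textbf{(H-1)}}, \emph{\textbf{(H-2)}} and \emph{\textbf{(H-3)}}, and let $0<s<\g$. There is a structural constant $C_*$ such that the following holds if $\beta:=C_*K<s$.

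For all $u_0\in H^s$ and $f\in L^1([0,T];H^s)$, the problem $Lu=f$, $u(0)=u_0$ has one and only one solution such that $u-\int_0^tf\in\mc X^{s/2}$. It belongs to $\mc C([0,T];H^{s-\beta})$, and
\begin{equation}\label{est:main}
\sup_{t\in[0,T]}\|u(t)\|_{H^{s-\beta}}\,\le\,C\Big(\|u(0)\|_{H^s}+\int_0^T\|Lu(\tau)\|_{H^s}\,d\tau\Big).
\end{equation}
In particular, \eqref{est:main} holds for every $u\in H^1(]0,T[\times\R^n)$.

If $f=0$, then $\|u_\phi\|_{H^{s-\beta}}\le C\|u_0\|_{H^s}$ for all $\phi\in\mc G$ with values in $[0,T]$. If moreover $u_0=0$ for $|x-x_0|<\varrho$, then $u=0$ for $|x-x_0|+ct<\varrho$.

The constant $C$ depends also on upper bounds for $K_1$, $K_2$ and $T$. Both $C$ and $C_*$ are locally uniform in $s\in\,]0,\g[$.
\end{thm}

The condition $\beta<s$ corresponds to the restriction on the lifespan in \cite{CDFM}. When $K=0$ it is void, and there is no loss. If the increments are integrable to a power $p>1$, the condition is always met for short times.

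\begin{coroll}\label{c:Lp}
Assume \emph{\textbf{(H-1)}} and \emph{\textbf{(H-3)}}, and let $0<s<\g$ and $1<p\le\infty$. Suppose that the $L^p(dt)$ norm of $\Delta_h\ba$ on every causal curve is at most $K|h|\log(1+1/|h|)$. Then the problem is well-posed on some interval $[0,T_*]$, and the loss at time $t$ is at most $C_*Kt^{1-1/p}$. For $p=\infty$, estimate \eqref{est:CDFM} holds for all $u\in H^1(]0,T[\times\R^n)$.
\end{coroll}

There is also a dual estimate for the conservative operator $\widetilde Lu=\d_tu+\d_j(A_ju)+Bu$.

\begin{coroll}\label{c:dual}
Under the assumptions of Theorem \ref{th:main}, with a possibly larger $C_*$, every $u\in H^1(]0,T[\times\R^n)$ satisfies
$$
\sup_{t\in[0,T]}\|u(t)\|_{H^{-s}}\,\le\,C\Big(\|u(0)\|_{H^{\beta-s}}+\int_0^T\|\widetilde Lu(\tau)\|_{H^{\beta-s}}\,d\tau\Big).
$$
\end{coroll}

\subsection{Optimality}

\begin{thm}\label{th:sharp}
\begin{itemize}
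\item[(i)] There are $\kappa>0$ and $K_0$, depending only on $n$ and $c_0$, with the following property. Let $w\ge0$ be continuous on $[0,T]\times\R^n$, and let $y$ be smooth on $[0,T]$ with $|y'|<c_0$. Then there is a $2\times2$ system satisfying \emph{\textbf{(H-1)}}, with $B=0$ and
\begin{equation}\label{eq:profile}
|\Delta_h\ba(z)|\,\le\,|h|\Big(C+w(z)\log\frac1{|h|}\Big)\qquad(0<|h|\le1),
\end{equation}
for which \eqref{est:main} fails whenever $0\le\beta<\kappa\int_0^Tw(t,y(t))\,dt$.
\item[(ii)] If $0<c<c_0$, there is an operator satisfying \emph{\textbf{(H-1)}} and \emph{\textbf{(H-2)}}, with $K=0$ and $B=0$, for which uniqueness fails among compactly supported Lipschitz functions.
\end{itemize}
\end{thm}

\begin{rem}
Suppose that the supremum over causal curves in \textbf{(H-2)} is replaced by another monotone norm $\|\cdot\|_Z$, with $\|1\|_Z<\infty$, and that Theorem \ref{th:main} remains true. Applying (i) to a small multiple of $w$, we get $\int w(t,y(t))\,dt\le C\|w\|_Z$ for all continuous $w\ge0$ and all curves slower than $c_0$. In this sense our norm is the weakest possible, up to the arbitrarily small gap between $c_0$ and $c$. We do not settle the limit case $c=c_0$, nor the endpoint $s=0$ when $K=0$.
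\end{rem}

\section{Tools}\label{s:tools}

A dilation in $x$ changes $K$ by a structural factor. So, in this section and in the next one, we assume that $c=1$ and $c_0<1$. Outside the strip we put $\ba=(0,\dots,0,\Id)$ and $B=0$. We introduce the norms
$$
\|w\|_Y=\sup_{|y'|\le1}\ \esup_{x\in\R^n}\int_\R|w(t,x+y(t))|\,dt,\qquad
\|F\|_{X'}=\sup_{\|u\|_X\le1}\int|F|\,|u|\,dz.
$$
After increasing $K_1$, we have $K_1\ge1+K$ and
\begin{equation}\label{eq:V}
\|\Delta_h\ba\|_Y\le rV(r)\quad\text{for }|h|\le r\le1,\qquad V(r):=K_1+K\log(1/r).
\end{equation}

\subsection{Causal curves and spacelike slabs}

The norms of $X$, $X'$ and $Y$ are monotone and translation invariant. Hence convolution with a finite measure is bounded for each of them. For nonnegative lower semicontinuous functions, the essential suprema are suprema, by Fatou's lemma. The set $\mc G$ is stable under maxima, minima and convex combinations. By Fubini's theorem,
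\begin{equation}\label{eq:layer}
\|F\|_{X'}\le d\,\|F\|_X\qquad\text{if $F$ vanishes outside }\{\phi\le t\le\phi+d\},\quad\phi\in\mc G.
\end{equation}

A \emph{slab} is given by two bounded functions $\phi_0\le\phi_1$ of $\mc G$, which may agree at some points. We write
$$
\Omega=\{\phi_0(x)<t<\phi_1(x)\},\qquad\Omega(d)=\{\phi_0(x)+d\le t\le\phi_1(x)-d\},
$$
and we call $\sup(\phi_1-\phi_0)$ the thickness. If $z\in\Omega(d)$ and $|h|\le d/2$, then $z+h\in\Omega$. To \emph{clip} $\phi$ to $[\phi_0,\phi_1]$ means to replace it by $\min(\max(\phi,\phi_0),\phi_1)$.

The next lemma is a continuous analogue of Mirsky's theorem on chains and antichains.

\begin{lemma}\label{l:slabs}
Let $w\ge0$ vanish for large $|t|$.
\begin{itemize}
\item[(i)] One has $\|wu\|_{X'}\le\|w\|_Y\|u\|_X$.
\item[(ii)] Let $w$ be bounded and Lipschitz, and let $\eta,d>0$. A slab contained in a strip of height $T'$ can be cut into at most $2+\|w\|_Y/\eta+T'/d$ consecutive slabs $\Omega_i$, of thickness at most $d$, with $\|w\one_{\Omega_i}\|_Y\le\eta$.
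\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be bounded and Lipschitz, and let $\kappa>0$. Define
$$
\Psi(t,x)=\kappa t+\sup\Big\{\int_{-\infty}^tw(\tau,y(\tau))\,d\tau\ :\ |y'|\le1,\ y(t)=x\Big\}.
$$
Translating the curves shows that $\Psi$ is Lipschitz. Concatenating them shows that $\Psi$ increases by at least $\int(w+\kappa)\,dt$ along any causal arc. Thus each level set $\{\Psi=\theta\}$ meets each vertical line once, and no two of its points are joined by a causal segment. It is therefore the graph of some $\phi^\theta\in\mc G$. On a strip of height $T'$, the oscillation of $\Psi$ is at most $\|w\|_Y+\kappa T'$. For (ii), take $\kappa=\eta/d$ and $\theta\in\eta\Z$, and clip the $\phi^\theta$'s to the given slab.

Since $\d_t\Psi\ge w$, changing variable on vertical lines and letting $\kappa\to0$ gives
$$
\int wG\,dz\,\le\,\|w\|_Y\,\sup_{\phi\in\mc G}\int G_\phi\,dx
$$
for continuous $G\ge0$. If $w$ is only bounded with compact support, we apply this to $J_rw$ and $G=J_r(|u||v|)$, with $\|v\|_X\le1$, and we let $r\to0$. Monotone convergence completes the proof of (i).
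\end{proof}

\begin{lemma}\label{l:average}
The function $z\mapsto r^{-n}\int_{B(z,r)}|F|$ has norm at most $C\|F\|_{X'}$ in $X$, for all $r>0$.
\end{lemma}

\begin{proof}
Integrate its trace on a graph against $g\in L^2(\R^n)$, $g\ge0$. The result is at most $\int|F|v\,dz$, where $v(t,x)=r^{-n}\int_{B(x,r)}g$. As $v$ does not depend on $t$, we have $\|v\|_X\le C\|g\|_{L^2}$.
\end{proof}

\subsection{Products and commutators}

The following is a version of Friedrichs' lemma for our norms.

\begin{lemma}\label{l:product}
Assume \eqref{eq:V}. Let $u\in X$ satisfy $\|\Delta_hu\|_X\le\varpi(r)$ for all $h=(0,h')$ with $|h|\le r$, where $\varpi(r)=O(r^\alpha)$ for some $\alpha>0$. Set $\mc V(\veps)=\sum_{r\le\veps}V(r)\varpi(r)$.
\begin{itemize}
\item[(i)] $A_j\d_jP_\veps u$ converges in $L^1(\R;W^{-1,1}_{\rm loc}(\R^n))$, with error $O(\mc V(\veps))$. We denote its limit by $A_j\d_ju$.
\item[(ii)] If the bound on $\Delta_hu$ holds for all $|h|\le r$, then
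$\|J_\veps(A_j\d_ju)-(J_\veps A_j)\d_jJ_\veps u\|_{X'}\le C\mc V(\veps)$.
The same is true with $A_j$ in place of $J_\veps A_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_r=(P_{r/2}-P_r)u$ and $A_j^r=P_rA_j$. Then
$$
\|d_r\|_X+r\|\nabla_xd_r\|_X\le C\varpi(r),\qquad\|A_j-A_j^r\|_Y+r\|\nabla_xA_j^r\|_Y\le CrV(r).
$$
We write $A_j\d_jd_r=F_r+\d_j(A_j^rd_r)$, with $F_r=(A_j-A_j^r)\d_jd_r-(\d_jA_j^r)d_r$. By Lemma \ref{l:slabs}, $\|F_r\|_{X'}\le CV(r)\varpi(r)$. This proves (i).

The commutator in (ii), at the point $z$, equals $J_\veps\big((A_j-J_\veps A_j(z))\d_ju\big)(z)$. We insert $u=P_\veps u+\sum_{r\le\veps}d_r$. For $|h|\le\veps$ and $r\le\veps$, the functions $A_j(\cdot-h)-J_\veps A_j$ and $A_j^r(\cdot-h)-J_\veps A_j$ have norm at most $C\veps V(\veps)$ in $Y$. So $P_\veps u$ contributes $CV(\veps)\varpi(\veps)$. The term $d_r$ contributes $J_\veps F_r$, plus a term in which $\d_j$ falls on the kernel of $J_\veps$ and whose norm is at most $CV(\veps)\varpi(r)$. Finally, $\|(A_j-J_\veps A_j)\d_jJ_\veps u\|_{X'}\le CV(\veps)\varpi(\veps)$.
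\end{proof}

\subsection{A positive flux}

If $\ba\in\mc P$ is constant, the group generated by $A_j\d_j$ is uniformly bounded on every $H^k$, and it propagates supports with speed at most $c_0$.

For the energy $(S(D_x)u,u)_{L^2}$, the naive flux through a graph of slope $\nu$ has symbol $\Re S(\xi)(\Id-\mc A(\nu))$. This need not be positive for all $|\nu|\le1$. We correct it by an average in time. The outcome is related to the positivity of full symmetrizers in all timelike directions, proved in \cite{M-2014}. For $\ba\in E$ and $\tau_0>0$, let
$$
H_j(\tau)=e^{i\tau\mc A(\xi)^*}A_j^*S(\xi)\,e^{-i\tau\mc A(\xi)},\qquad
M_j=\int_0^{\tau_0}\Big(1-\frac\tau{\tau_0}\Big)H_j\,d\tau,\qquad
G_j=\frac1{\tau_0}\int_0^{\tau_0}H_j\,d\tau.
$$
Since $H_j'=i(\mc A^*H_j-H_j\mc A)$, an integration by parts gives
\begin{equation}\label{eq:corrector}
A_j^*S+i(\mc A^*M_j-M_j\mc A)=G_j.
\end{equation}

\begin{lemma}\label{l:flux}
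There is a structural $\tau_0$ such that, for $\ba\in\mc P$, $1/4\le|\xi|\le4$ and $|\nu|\le1$,
$$
\Re\big(S-\nu_jG_j\big)\,\ge\,\frac{1-c_0}{2K_0}\,\Id.
$$
\end{lemma}

\begin{proof}
We may assume $|\nu|=1$. Let $\Phi(\theta)=e^{i\tau_0\mc A(\xi)}e^{-i\tau_0\mc A(\xi+\theta\nu)}$. By Duhamel's formula and the identity $\mc A^*S=S\mc A$, we have $(\nu_jG_j)^*=iS(\xi)\Phi'(0)/\tau_0$.

In the operator norm associated with $S(\nu)$, the matrix $\mc A(\nu)$ has norm at most $c_0$. So $\Phi$ is entire, of exponential type at most $b=c_0\tau_0$. Let $|\cdot|_\xi$ be the operator norm associated with $S(\xi)$. For real $\theta$, the two factors of $\Phi$ are unitary for $S(\xi)$ and for $S(\xi+\theta\nu)$ respectively. Hence $|\Phi(\theta)|_\xi\le1+C\min(1,|\theta|)$, with $C$ independent of $\tau_0$.

An entire function of exponential type at most $b$, bounded on $\R$, satisfies the interpolation formula (see \cite[Chapter 11]{Boas})
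$$
\Phi'(0)=\frac{4b}{\pi^2}\sum_{k\in\Z}\frac{(-1)^k}{(2k+1)^2}\,\Phi\Big(\frac{(2k+1)\pi}{2b}\Big).
$$
The moduli of the coefficients add up to $b$. Thus $|\Phi'(0)|_\xi\le b\,(1+o(1))$ as $b\to\infty$, uniformly. For large $\tau_0$ we obtain $|\nu_jG_jv\cdot v|\le\frac{1+c_0}2\,Sv\cdot v$ for all $v\in\C^m$.
\end{proof}

\section{Well-posedness}\label{s:wp}

In Subsections \ref{ss:energy} and \ref{ss:slab}, $\ba$ stands for a smooth function with bounded derivatives, taking values in the closed convex hull of $\mc P$. We set $L_1=\d_t+A_j\d_j$, and $w\ge0$ is a continuous function. All constants denoted by $C$ in these two subsections are structural, and subscripts indicate any further dependence.

\subsection{The energy}\label{ss:energy}

We first estimate the frequencies of size $1$, for a function supported far from the boundary of a slab. A source lying in the future of the region of interest has little effect.

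\begin{lemma}\label{l:energy}
Assume $|\nabla\ba|+\dist(\ba,\mc P)\le w$ and $\|w\one_\Omega\|_Y\le\eta$. Let $\Lambda\ge1$, and let $g$ be supported in $\Omega(10\Lambda)$ and belong to $X$ with all its derivatives. Suppose that $L_1g=F_1+F_2$, with $F_2$ supported in $\{t\ge\phi_1-11\Lambda\}$. Then, for $\theta$ smooth and supported in $\{1/2\le|\xi|\le2\}$,
$$
\big\|\one_{\{t\le\phi_1-12\Lambda\}}\,\theta(D_x)g\big\|_X^2\,\le\,C_\theta\,\|g\|_X\,\mc Q,
$$
where $\mc Q=\|F_1\|_{X'}+\eta\|g\|_X+\eta\|\nabla g\|_X+\Lambda^{-2n-4}\big(\|g\|_X+\|F_2\|_{X'}\big)$.
\end{lemma}

\begin{proof}
Set $p=3n+6$ and $v=\theta(D_x)g$. Fix $\phi\in\mc G$ with $\phi\le\phi_1-12\Lambda$; we have to bound $\|v_\phi\|_{L^2}^2$. We call a weight $\mu$ \emph{temperate} if $\mu(z')\le C\langle z-z'\rangle^p\mu(z)$.

\smallskip
\emph{Step 1: the weights.} Let $\ba'=J_1\ba$, with associated operator $L_1'$, and let
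$$
W(z)=\int\langle h\rangle^{-p}\min\Big(1,\int_{B(z+h,2)}w\Big)\,dh.
$$
This weight is bounded and temperate. Poincar\'e's inequality on $B(z,1)$ gives
$$
|\nabla\ba'|+\dist(\ba',\mc P)\le CW.
$$
Let $z\in\Omega(10\Lambda)$. The ball $B(z+h,2)$ lies in $\Omega$ if $|h|\le2\Lambda$. For larger $h$ it still does, unless $z$ is at vertical distance at most $4|h|$ from one of the two boundary graphs. By Lemma \ref{l:slabs} and \eqref{eq:layer},
\begin{equation}\label{eq:Wg}
\|Wg\|_{X'}\le C\Big(\eta+\int_{|h|\ge2\Lambda}|h|^{1-p}\,dh\Big)\|g\|_X\le C\big(\eta+\Lambda^{-2n-4}\big)\|g\|_X.
\end{equation}

For a parameter $R_1\ge1$, let $\widetilde\phi=P_{R_1}\phi$, so that $|\widetilde\phi-\phi|\le R_1$, $|\nabla_x\widetilde\phi|\le1$ and $|\nabla_x^2\widetilde\phi|\le C/R_1$. Define
$$
\chi(t,x)=\int_{(t-\widetilde\phi(x))/R_1}^{+\infty}\langle\tau\rangle^{-p}\,d\tau,\qquad q=-\d_t\chi.
$$
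Then $\d_j\chi=q\,\d_j\widetilde\phi$, $|\nabla^2\chi|\le Cq/R_1$ and $q\le C\chi\le C'$. Both $\chi$ and $q$ are temperate, uniformly in $R_1$.

\smallskip
\emph{Step 2: the energy identity.} All symbols below are supported in $1/4\le|\xi|\le4$, they are measured in $\mc C^N_\xi$, and $\Op$ is the standard quantization in $x$. The kernel of $\Op(b)$ is bounded by $C|b(z)|\langle x-x'\rangle^{-N}$. So, if $b=O(\mu)$ with $\mu$ temperate, Schur's test gives $|(\Op(b)v,v)|\le C\int\mu|v|^2dx$. Applying the mean value theorem to the kernels, we get the same bound for $\Op(b)^*-\Op(b^*)$ if $\nabla_xb=O(\mu)$. We also get it for $\Op(b_1)\Op(b_2)-\Op(b_1b_2)$, with $\mu=\mu_1\mu_2$, if $b_1=O(\mu_1)$ and $\nabla_xb_2=O(\mu_2)$. This is where $N$ has to be large.

Let $\theta_1$ be a real cut-off function, supported in the above annulus and equal to $1$ for $1/2\le|\xi|\le2$. With $S$, $\mc A$, $M_j$ and $G_j$ computed from $\ba'(z)$, we define
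$$
\Sigma=\theta_1^2\,\big(\chi S+\d_j\chi\,M_j\big),\qquad\mc I(t)=\Re\big(\Op(\Sigma)v(t),v(t)\big)_{L^2}.
$$
We differentiate $\mc I$ and substitute $\d_tv=L_1'v-A_j'\d_jv$. Since $\Sigma=O(\chi)$, the terms containing $L_1'v$ have time integral at most $C\|\chi L_1'v\|_{X'}\|v\|_X$. Up to $O(\int W|v|^2dx)$, the other terms give the real part of the quadratic form with symbol
$$
\d_t\Sigma+i(\mc A^*\Sigma-\Sigma\mc A)+A_j'^*\,\d_j\Sigma\,=\,-q\,\theta_1^2\,\Pi+O(W+q/R_1),\qquad\Pi:=S-\d_j\widetilde\phi\,G_j.
$$
Here we have used \eqref{eq:corrector} and the bound $\mc A^*S-S\mc A=O(W)$.

By Lemma \ref{l:flux}, $\Re\Pi\ge4\kappa-CW$ with $\kappa>0$ structural. Let $Z$ be obtained by applying to $\Re\Pi$ a smooth real function which equals $\sqrt{\lambda-\kappa}$ for $\lambda\ge2\kappa$. Then $\Re\Pi-\kappa-Z^2$ is bounded and vanishes where $W$ is small, so it is $O(W)$. The $x$-derivatives of $\Pi$, $Z$ and $\log q$ are $O(W+1/R_1)$. Therefore
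$$
\Re\big(q\Op(\theta_1^2\Pi)v,v\big)\,\ge\,\kappa\int q|v|^2dx+\int q\,|\Op(\theta_1Z)v|^2dx-C\int\Big(W+\frac q{R_1}\Big)|v|^2dx.
$$
We now fix $R_1$ large. Since $\mc I$ has compact support, integration in time yields
$$
\int q|v|^2\,dz\,\le\,C\big(\|\chi L_1'v\|_{X'}+\|Wv\|_{X'}\big)\|v\|_X.
$$
On the layer $\{|t-\phi|\le1\}$, both $q$ and $\chi$ are bounded from below. Moreover $\|v_\phi\|_{L^2}^2$ is at most the integral of $|v|^2+2|v||\d_tv|$ over this layer. We have $|\d_tv|\le|L_1'v|+C|\nabla_xv|$, and $\int q|\nabla_xv|^2\le C\int q|v|^2$ by spectral localization. Hence
\begin{equation}\label{eq:trace}
\|v_\phi\|_{L^2}^2\,\le\,C\big(\|\chi L_1'v\|_{X'}+\|Wv\|_{X'}\big)\|g\|_X.
\end{equation}

\smallskip
\emph{Step 3: the source.} We have
$$
L_1'v=\theta(D_x)\big(F_1+F_2+(A_j'-A_j)\d_jg\big)+[A_j',\theta(D_x)]\d_jg.
$$
On the support of $g$, the function $A_j'-A_j$ has norm at most $C\eta$ in $Y$. The function $W|v|$ and, after an integration by parts, the commutator are bounded by the convolution in $x$ of $W|g|$ with an integrable kernel. So \eqref{eq:Wg} applies to them. Finally, $\chi$ is temperate and $\chi\le C\Lambda^{1-p}$ on the support of $F_2$, where $t\ge\phi+\Lambda$. The first factor in \eqref{eq:trace} is therefore at most $C\mc Q$.
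\end{proof}

\subsection{Crossing a slab}\label{ss:slab}

For a slab $\Omega$ and a function $u$, we define
$$
\omega_\Omega(r)=\sup\big\|u_\phi(\cdot+y)-u_{\phi'}\big\|_{L^2}+r^\g\sup\|u_\phi\|_{L^2}.
$$
The suprema are taken over $|y|\le r$ and over $\phi,\phi'\in\mc G$ lying between $\phi_0$ and $\phi_1$, with $|\phi-\phi'|\le r$. We write $\omega_{\phi_0}$ when $\phi_1=\phi_0$. Using convex combinations, we see that $\omega_\Omega(kr)\le k\,\omega_\Omega(r)$ for positive integers $k$. By clipping, we see that $\Delta_hu$, restricted to $\Omega\cap(\Omega-h)$, has norm at most $\omega_\Omega(2|h|)$ in $X$. Consequently, if a kernel $k$ has integral zero and is supported in $\{|z|\le\varrho\}$,
\begin{equation}\label{eq:meanzero}
\|\one_{\Omega(2\varrho)}\,k*u\|_X\,\le\,2\,\|k\|_{L^1}\,\omega_\Omega(\varrho).
\end{equation}

Let $\sigma=s/8$. Let $\mu>0$ be a function such that $r^{-\sigma}\mu(r)$ is nondecreasing and $r^{-\g}\mu(r)$ is nonincreasing, and set
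$$
\mc N(\Omega)=\sup_{0<r\le1}\omega_\Omega(r)/\mu(r).
$$

\begin{prop}\label{p:slab}
There are structural constants $\eta>0$ and $C_1\ge2$ with the following property. Let $0<\veps\le1$ and $|\nabla\ba|+\veps^{-1}\dist(\ba,\mc P)\le w$. Let $B$ satisfy \emph{\textbf{(H-3)}} for $t\in\R$, and let $\Omega$ be a slab of thickness at most $d$, where
$$
\|w\one_\Omega\|_Y\le\eta,\qquad d\le\eta,\qquad K_2\,d^{1-\g}\le\eta.
$$
If $u$ belongs to $X$ with all its derivatives and $L_1u+Bu=F$ in $\Omega$, then
$$
\mc N(\Omega)\,\le\,C_1\Big(\mc N(\phi_0)+\frac{\mc E}{\mu(\veps)}\Big),\qquad\mc E:=\|F\|_{X'}+\veps\|\nabla u\|_X.
$$
\end{prop}

\begin{proof}
We write $\omega=\omega_\Omega$, and for dyadic $r$ we introduce the interior quantity
$$
e(r)=r\,\|\one_{\Omega(4r)}\nabla J_ru\|_X.
$$
It vanishes for $r>d/8$. Let $R\ge2$ be a power of $2$, to be chosen later, and assume $\eta\le1/R$. In Steps 1 to 4 we fix $r\in[\veps,d/8]$ and prove the decay estimate
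\begin{equation}\label{eq:decay}
e(r)\,\le\,\frac CR\,\omega(Rr)+C_R\,\Theta,\qquad\Theta:=\omega_{\phi_0}(r)+\eta\,\omega(r)+\|F\|_{X'}.
\end{equation}
We set $\ell=Rr\le1$ and $\tau=20\ell/(1-c_0)$. Note that $\omega(r)\le\omega(\ell)\le R\,\omega(r)$.

\smallskip
\emph{Step 1: freezing the coefficients.} Let $z=(t,x)\in\Omega(4r)$, and consider
$$
\mc C_x=\{(t',x')\in\Omega\ :\ t'<\phi_1(x)-|x'-x|\}.
$$
Each point of $\mc C_x$ is joined to $(\phi_1(x),x)$ by a causal segment which runs in $\Omega$. So $\ba$ has oscillation at most $4\eta$ on $\mc C_x$. The vertical segment of $\Omega$ above $x$ is longer than $\veps$, hence it contains a point where $w\le\eta/\veps$, and there $\dist(\ba,\mc P)\le\eta$. Thus there is a constant $\ba^0\in\mc P$, depending on $x$, with $|\ba-\ba^0|\le6\eta$ on $\mc C_x$. We set $L^0=\d_t+A_j^0\d_j$.

The errors will be controlled by the function
$$
\mc R(z)=r^{-n}\int_{\Omega\cap B(z,C_0\ell)}\Big(\big(w(z')+\eta/r\big)\,|u(z')-u(z)|+|L_1u(z')|\Big)\,dz',
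$$
where $C_0$ is a large structural constant. We claim that, for $\phi\in\mc G$ between $\phi_0$ and $\phi_1$,
\begin{equation}\label{eq:R}
\|\mc R_\phi\|_{L^2}\le C_R\,\Theta.
\end{equation}
Only the layer $\Omega'=\Omega\cap\{|t-\phi|\le2C_0\ell\}$ is involved. We split
$$
|u(z')-u_\phi(x)|\le|u(z')-u_\phi(x')|+|u_\phi(x')-u_\phi(x)|.
$$
For the second term we integrate $w+\eta/r$ in $t'$ first, and we obtain $C_R\,\eta\,\omega(r)$. For the first one, $\|\one_{\Omega'}(u-u_\phi)\|_X\le C_R\,\omega(r)$, and Lemmas \ref{l:slabs} and \ref{l:average} together with \eqref{eq:layer} give the same bound. Lastly,
$$
\|\one_{\Omega'}L_1u\|_{X'}\le\|F\|_{X'}+C\ell K_2\|\one_\Omega u\|_X\le\|F\|_{X'}+C_RK_2\,r^{1-\g}\omega(r)\le C_R\,\Theta.
$$
Lemma \ref{l:average} applies again, and \eqref{eq:R} follows.

\smallskip
\emph{Step 2: near the bottom of the slab.} Let $k$ be the kernel of $r\nabla J_r$, with $\varrho=r$, or the kernel of $(1-P_\ell)J_r$, with $\varrho=2\ell$. We claim that
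\begin{equation}\label{eq:bottom}
\big\|\one_{\Omega(4\varrho)\cap\{t\le\phi_0+3\tau\}}\,k*u\big\|_X\le C_R\,\Theta.
\end{equation}
Fix $z$ in this set and a unit vector $v\in\C^m$. Let $\psi$ be the solution of $(L^0)^*\psi=k(z-\cdot)v$ which vanishes in the future. By Sobolev's embedding, $|\psi|+r|\nabla_x\psi|\le C_R\,r^{-n}$. The support of $\psi$ lies in the backward cone of speed $c_0<1$ issued from $B(z,\varrho)$. So it does not meet the top of $\Omega$, and its intersection with $\Omega$ lies in $\mc C_x\cap B(z_0,C_0\ell)$, where $z_0=(\phi_0(x),x)$. Since $k$ has integral zero, Green's formula gives
\begin{align*}
(k*u)(z)\cdot v={}&\int_\Omega L_1u\cdot\psi+\int_\Omega(u-u(z_0))\cdot\d_j\big((A_j-A_j^0)^*\psi\big)\\
&+\int_{\R^n}\Big((\Id-\d_j\phi_0\,A_j)(u-u(z_0))\cdot\psi\Big)_{\phi_0}dx'.
\end{align*}
The right-hand side is at most $C_R\big(\mc R(z_0)+\avg_{|y|\le C_0\ell}|u_{\phi_0}(x+y)-u_{\phi_0}(x)|\big)$. This function of $x$ has $L^2$ norm at most $C_R\Theta$.

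\smallskip
\emph{Step 3: far from the boundary.} We claim that, for $1\le|\alpha|\le n+1$,
\begin{equation}\label{eq:deep}
\ell^{|\alpha|}\,\|\one_{\Omega(12\ell)}\,\d_x^\alpha J_ru\|_X\,\le\,C\,\omega(\ell)+C_R\,\Theta.
\end{equation}
For $P_\ell J_ru$ in place of $J_ru$, this follows from \eqref{eq:meanzero}. It remains to treat $U=(1-P_\ell)J_ru$. Take cut-off functions $\zeta_0$, $\zeta_1$ with $|\d^\alpha\zeta_i|\le C_\alpha\ell^{-|\alpha|}$, such that $\zeta_0$ passes from $0$ to $1$ between $\phi_0+10\ell$ and $\phi_0+11\ell$, and $\zeta_1$ passes from $1$ to $0$ between $\phi_1-11\ell$ and $\phi_1-10\ell$. Set $g=\zeta_0\zeta_1U$. By \eqref{eq:meanzero},
\begin{equation}\label{eq:g}
\|\d^\alpha g\|_X\le C_\alpha\,r^{-|\alpha|}\,\omega(\ell)\qquad\text{for all }\alpha.
\end{equation}
We have $L_1g=F_1+F_2$, with
$$
F_1=\zeta_1(L_1\zeta_0)\,U+\zeta_0\zeta_1\,[A_j,(1-P_\ell)J_r]\d_ju+\zeta_0\zeta_1\,(1-P_\ell)J_r(F-Bu),\qquad F_2=\zeta_0(L_1\zeta_1)\,U.
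$$
By \eqref{eq:layer}, $\|F_2\|_{X'}\le C\omega(\ell)$. Let us check that $\|F_1\|_{X'}\le C_R\Theta$. For the first term we use \eqref{eq:layer} and \eqref{eq:bottom}. After an integration by parts, the commutator is bounded at $z$ by
$$
C_R\avg_{|h|\le2\ell}\Big(w(z+h)+\int_0^1w(z+\lambda h)\,d\lambda\Big)\,|\Delta_hu(z)|,
$$
so it contributes $C_R\,\eta\,\omega(\ell)$. Since $1-P_\ell$ is an average of differences in $x$ alone, the term containing $Bu$ has norm at most $CK_2\,\omega(\ell)$ in $X$. Its norm in $X'$ is then at most $CK_2d\,\omega(\ell)\le C\eta\,\omega(\ell)$.

We now take a Littlewood--Paley decomposition $1=\theta_0(\ell\xi)+\sum_{\Lambda\ge1}\theta(\ell\xi/\Lambda)$. By \eqref{eq:g}, the low frequency part of $g$ contributes $C\omega(\ell)$ to \eqref{eq:deep}. Using \eqref{eq:g} with $n+2$ derivatives, the block of index $\Lambda$ contributes at most $C\Lambda^{-1}R^{n+2}\omega(\ell)$. So the blocks with $\Lambda>R^{n+2}$ contribute $C\omega(\ell)$ in all.

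For $\Lambda\le R^{n+2}$, we dilate the variables by the factor $\Lambda/\ell$ and apply Lemma \ref{l:energy} to the symbol $\xi^\alpha\theta(\xi)$. Since $\veps\le\ell$, its hypotheses hold with $\Lambda\eta$ in place of $\eta$. The block therefore contributes at most
$$
C\Lambda^{n+1}\Big(\Lambda^{-n-2}\,\omega(\ell)+C_R\big(\omega(\ell)\,\Theta\big)^{1/2}\Big).
$$
We sum over these $\Lambda$'s and use Young's inequality. This gives \eqref{eq:deep}.

\smallskip
\emph{Step 4: up to the top of the slab.} In view of \eqref{eq:bottom}, to prove \eqref{eq:decay} we only have to consider points $z\in\Omega(4r)$ with $t\ge\phi_0(x)+3\tau$. By the choice of $\tau$, the disc $\{t-\tau\}\times B(x,c_0\tau+\ell)$ lies in $\Omega(12\ell)$. Consider the backward cone of vertex $z$, speed $c_0$ and height $\tau$. Its $2r$-neighborhood lies in $\mc C_x\cap B(z,C_0\ell)$. We write
$$
L^0u=L_1u+(A_j^0-A_j)\,\d_j(u-u(z))
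$$
and integrate by parts. This gives $|\d^\alpha J_rL^0u|\le C_\alpha r^{-1-|\alpha|}\mc R(z)$ on the $r$-neighborhood of the cone.

We now apply Duhamel's formula for $L^0$ to $\nabla_xJ_ru$, from time $t-\tau$ to time $t$. By finite speed of propagation, we may cut off the datum at scale $\ell$, and the source at scale $r$, around the cone. Sobolev's embedding, at these two scales, yields
$$
r|\nabla_xJ_ru(z)|\le\frac CR\sum_{1\le|\alpha|\le n+1}\ell^{|\alpha|}\Big(\avg_{|y|\le c_0\tau+\ell}|\d_x^\alpha J_ru(t-\tau,x+y)|^2\Big)^{1/2}+C_R\,\mc R(z).
$$
The same bound holds for $\d_tJ_ru=J_rL^0u-A_j^0\d_jJ_ru$. We take the $L^2$ norm on a graph and use \eqref{eq:R} and \eqref{eq:deep}. This proves \eqref{eq:decay}.

\smallskip
\emph{Step 5: recovering $\omega$.} Suppose that $e(r)\le M\mu(r)$ for all dyadic $r$. We claim that
\begin{equation}\label{eq:recover}
\mc N(\Omega)\le C\big(\mc N(\phi_0)+M\big).
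\end{equation}
We will use that $\sum_{r'\le r}\mu(r')\le C\mu(r)$. Let $D_r=\{x:\phi_1(x)-\phi_0(x)\ge40r\}$. For $\phi\in\mc G$ between $\phi_0$ and $\phi_1$, let $\phi^r\in\mc G$ be $\phi$ clipped to $[\phi_0+20r,\phi_1-20r]$. Above $D_r$ its graph lies in $\Omega(20r)$, and
$$
u_\phi-(J_ru)_{\phi^r}=\sum_{r'\le r}\Big((J_{r'/2}u)_{\phi^{r'/2}}-(J_{r'/2}u)_{\phi^{r'}}+\big((J_{r'/2}-J_{r'})u\big)_{\phi^{r'}}\Big).
$$
The general term has norm at most $C(e(r')+e(r'/2))$ in $L^2(D_r)$. Indeed, we integrate in $t$ for the first difference, and for the rest we use the identity
$$
J_{r'/2}-J_{r'}=(1-J_{r'})J_{r'/2}-(1-J_{r'/2})J_{r'}.
$$
Hence
\begin{equation}\label{eq:chain}
\|u_\phi-(J_ru)_{\phi^r}\|_{L^2(D_r)}\le CM\mu(r).
\end{equation}
On $D_r\setminus D_{2r}$ we have $|\phi^r-\phi_0^r|\le80r$, so \eqref{eq:chain} bounds $u_\phi-u_{\phi_0}$ by $CM\mu(r)$ in $L^2(D_r\setminus D_{2r})$. Summing over the scales,
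\begin{equation}\label{eq:thin}
\|u_\phi-u_{\phi_0}\|_{L^2(\R^n\setminus D_{4r})}\le CM\mu(r).
\end{equation}

Consider now $u_\phi(x+y)-u_{\phi'}(x)$, with $|y|\le r$ and $|\phi-\phi'|\le r$. If $x\in D_{2r}$, the segment $[x,x+y]$ lies in $D_r$. We then use \eqref{eq:chain}, and we integrate $\nabla J_ru$ along the graph of $\phi^r$ and along a vertical segment. If $x\notin D_{2r}$, neither $x$ nor $x+y$ is in $D_{4r}$, and we use \eqref{eq:thin}. Altogether,
$$
\|u_\phi(\cdot+y)-u_{\phi'}\|_{L^2}\le\omega_{\phi_0}(r)+CM\mu(r).
$$
For $r=1$ this also bounds $\|u_\phi\|_{L^2}$ by $C(\mc N(\phi_0)+M)\mu(1)$. Since $r^\g\mu(1)\le\mu(r)$, we obtain \eqref{eq:recover}.

\smallskip
\emph{Step 6: conclusion.} For $r<\veps$ we have $e(r)\le r\|\nabla u\|_X\le\mc E\mu(r)/\mu(\veps)$. For $r\ge\veps$ we use \eqref{eq:decay} and $\mu(Rr)\le R^\g\mu(r)$. Then \eqref{eq:recover} gives
$$
\mc N(\Omega)\le\big(CR^{\g-1}+C_R\,\eta\big)\mc N(\Omega)+C_R\Big(\mc N(\phi_0)+\frac{\mc E}{\mu(\veps)}\Big).
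$$
The left-hand side is finite, because $u$ and $\nabla u$ are in $X$. We choose first $R$ large and then $\eta$ small.
\end{proof}

\subsection{Energy estimates, uniqueness}\label{ss:estimates}

We return to the rough coefficients. If $u\in\mc X^\alpha$, then $\|J_ru-u\|_X+r\|\nabla J_ru\|_X=O(r^\alpha)$. So $u$ has a trace $u_\phi=\lim(J_ru)_\phi$ in $L^2$ for every $\phi\in\mc G$, and $\omega_\Omega(r)=O(r^\alpha)$ if $\alpha\le\g$. A solution of $Lu=0$ on the strip, extended by its values at $t=0$ and $t=T$, is a solution on $\R^{1+n}$.

\begin{prop}\label{p:apriori}
There is a structural constant $C'$ such that, if $\beta_0:=C'K\le\sigma$, every solution $u\in\mc X^{s/2}$ of $Lu=0$ with $u(0)=u_0\in H^s$ satisfies
\begin{equation}\label{eq:apriori}
\sum_{r\le1}\big(r^{\beta_0-s}\,\omega(r)\big)^2\le C\,\|u_0\|_{H^s}^2,
\end{equation}
where $\omega$ refers to the slab $\{-1<t<T+1\}$. If $u_0=0$ for $|x-x_0|<\varrho$, then $u=0$ for $t\ge0$ and $|x-x_0|+t<\varrho$.
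\end{prop}

\begin{proof}
From now on $C$ may depend on $K_1$, $K_2$ and $T$. For dyadic $\veps\le1/2$, the function $J_\veps\ba$ satisfies the hypothesis of Proposition \ref{p:slab} with
$$
w(z)=C_n\,\veps^{-1}\avg_{|h|,|h'|\le\veps}|\ba(z+h)-\ba(z+h')|.
$$
This function is bounded and Lipschitz, and $\|w\|_Y\le2C_nV(\veps)$. The function $u^\veps=J_\veps u$ solves the system with coefficients $J_\veps A_j$ and $J_\veps B$, with a source $F$. By Lemma \ref{l:product} and the bound $\|J_\veps(Bu)-(J_\veps B)u^\veps\|_X\le C\omega(\veps)$,
$$
\mc E=\|F\|_{X'}+\veps\|\nabla u^\veps\|_X\le C\sum_{r'\le\veps}V(r')\,\omega(r').
$$

Let $\Omega$ be a slab in $\{-1\le t\le T+1\}$. Lemma \ref{l:slabs} cuts it into at most $C+2C_n\eta^{-1}K\log(1/\veps)$ slabs to which Proposition \ref{p:slab} applies. We apply it to them one after the other. Clipping $\phi$ to each of these slabs writes $u^\veps_\phi-u^\veps_{\phi_0}$ as a telescopic sum, so $\mc N(\Omega)$ is at most three times the sum of their $\mc N$'s. Hence, for the function $u^\veps$ and any admissible $\mu$,
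\begin{equation}\label{eq:iterated}
\mc N(\Omega)\le C\,\veps^{-\beta_0/2}\Big(\mc N(\phi_0)+\frac{\mc E}{\mu(\veps)}\Big),\qquad\beta_0=C'K,
\end{equation}
with $C'$ structural.

Fix a dyadic $r\le1$. We take the whole slab, $\mu(r')=\max\big((r'/r)^\sigma,(r'/r)^\g\big)$, and $\veps=\kappa r^2$, where $\kappa$ is a small dyadic constant. This choice of $\mu$ plays the role of a frequency envelope. Let
$$
\omega_0(r')=\sup_{|y|\le r'}\|u_0(\cdot+y)-u_0\|_{L^2}+r'^\g\|u_0\|_{L^2},\qquad\omega_0^*(r)=\sup_{r'\le1}\frac{\omega_0(r')}{\mu(r')}.
$$
The trace of $u^\veps$ at $t=-1$ is a mollification of $u_0$, and $\|u^\veps_\phi-u_\phi\|_{L^2}\le2\omega(\veps)$. So \eqref{eq:iterated} gives
$$
\omega(r)\le C\veps^{-\beta_0/2}\,\omega_0^*(r)+C\veps^{-\beta_0/2}(r/\veps)^\sigma\sum_{r'\le\veps}V(r')\,\omega(r').
$$
In the sum, write $r'=\rho r$. Then $\rho\le\kappa r$, and therefore $\rho^2\le r'\le\veps$ and $r/\veps\le1/\rho$. Since $\beta_0\le\sigma$, the last term is at most
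$$
C\sum_{\rho\le\kappa}\rho^{-2\sigma}V(\rho^2)\,\omega(\rho r)\,\le\,\frac12\,\omega^\sharp(r),\qquad\omega^\sharp(r):=\sup_{\rho\le1\text{ dyadic}}\rho^{-3\sigma}\omega(\rho r),
$$
provided $\kappa$ is small enough, independently of $r$. Thus $\omega(r)\le Cr^{-\beta_0}\omega_0^*(r)+\omega^\sharp(r)/2$ for all dyadic $r\le1$. We apply this at the scales $\rho r$. Since $\omega^\sharp(r)$ is finite, because $3\sigma<s/2$, we can absorb it and obtain
$$
r^{\beta_0-s}\omega(r)\le r^{\beta_0-s}\omega^\sharp(r)\le C\sum_{\rho\le1}\rho^{s/2}\,(\rho r)^{-s}\omega_0^*(\rho r).
$$
On the other hand,
$$
r^{-s}\omega_0^*(r)\le C\sum_{r'\le1}\min\big((r'/r)^{s-\sigma},(r/r')^{\g-s}\big)\,r'^{-s}\omega_0(r').
$$
The $\ell^2$ norm of $\big(r'^{-s}\omega_0(r')\big)_{r'\le1}$ is equivalent to $\|u_0\|_{H^s}$. Young's inequality for convolutions gives \eqref{eq:apriori}.

For the last assertion, let $\varrho'<\varrho$. Take $\phi_0=0$, and let $\phi_1$ be $\varrho'-|x-x_0|$ clipped to $[0,T]$. Let $\zeta\in\mc C_0^\infty(B(x_0,\varrho))$ equal $1$ on $B(x_0,\varrho')$. In $\Omega$, the function $\zeta u^\veps$ solves the same equation as $u^\veps$, so \eqref{eq:iterated} applies to it with $\mu(r)=r^\sigma$. Its trace at $t=0$ is $O(\veps^{s/2})$ in $L^2$ and $O(\veps^{s/2-1})$ in $H^1$. Hence $\|\one_\Omega u^\veps\|_X=O\big(\veps^{s/2-2\sigma}V(\veps)\big)$, which tends to $0$.
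\end{proof}

Estimate \eqref{eq:apriori} bounds all the traces $u_\phi$ in $H^{s-\beta_0}$. It controls their high frequencies uniformly, and $u$ is continuous in time with values in $L^2$. So $u\in\mc C([0,T];H^{s-\beta_0})$. The estimate also gives the uniqueness stated in Theorem \ref{th:main}.

\subsection{Existence: end of the proof of Theorem \ref{th:main}}

The set $\mc P$ is not convex, and a mollified system need not be hyperbolic. We use piecewise constant approximations instead. Let $\xi^0,\dots,\xi^n$ be the vertices of a regular simplex of $\R^n$ centered at $0$, with $|\xi^i|=1/2$. The functions $y_i=t+\xi^i\cdot x$ are coordinates on $\R^{1+n}$, and they increase at a rate at least $1/2$ along causal curves. For small $\delta>0$ and $l\in\Z^{1+n}$, we consider the cell
$$
Q_l=\{l_i\delta\le y_i<(l_i+1)\delta\ \text{ for }0\le i\le n\}.
$$

\begin{lemma}\label{l:approx}
There are functions $\ba^\delta$ with values in $\mc P$, constant on each cell and equal to $(0,\dots,0,\Id)$ for $t\notin[-C\delta,T+C\delta]$, such that
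$$
\|\ba^\delta-\ba\|_Y\le C\delta V(\delta),\qquad\|\Delta_h\ba^\delta\|_Y\le C|h|\,V(\max(\delta,|h|))\quad(|h|\le1).
$$
Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
In each cell $Q$, choose a point $z_Q$ at which the function $z\mapsto\avg_Q|\ba-\ba(z)|$ is at most twice its infimum on $Q$, and set $\ba^\delta=\ba(z_Q)$ on $Q$. (If the infimum is $0$, then $\ba$ is a.e.\ constant on $Q$ and the infimum is attained.) Let $o(z)=\avg_{|h|\le C\delta}|\Delta_h\ba(z)|$, so that $\|o\|_Y\le C\delta V(\delta)$. We have $|\ba^\delta-\ba|\le Co$. This gives the first bound, and the second one for $|h|\ge\delta$.

Let $|h|\le\delta$. Then $|\Delta_h\ba^\delta(z)|\le Co(z')$ whenever $|z'-z|\le2\delta$. Moreover $\Delta_h\ba^\delta(z)=0$, unless $z$ is within distance $|h|$ of a hyperplane $\{y_i\in\delta\Z\}$. In a time interval of length $\delta$, a causal curve spends a time at most $C|h|$ in this set. Hence $\|\Delta_h\ba^\delta\|_Y\le C|h|\delta^{-1}\|o\|_Y$.
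\end{proof}

\begin{lemma}\label{l:cells}
For $u_0\in\mc C_0^\infty(\R^n)$, the equation $\d_tu+A_j^\delta\d_ju=0$ has a solution $u\in\mc X^{1/2}$ which equals $u_0$ for $t\le-C\delta$.
\end{lemma}

\begin{proof}
Consider first constant coefficients in $\mc P$. The hyperplanes $\{y_i={\rm const}\}$ are spacelike. By \cite[Corollary 1.7]{M-2014}, a system with $W^{2,\infty}$ coefficients and a Lipschitz symmetrizer is well-posed in $L^2$ from any spacelike hyperplane. By invariance under $z\mapsto\lambda z$, $\lambda\neq0$, the $L^2$ norms of a solution on two parallel spacelike hyperplanes are comparable, uniformly in their distance. For data in $\mc C_0^\infty$, each $|y_i|$ is comparable to $|t|$ on the support of the solution, when $|t|$ is large. Integrating $|u|^2$ over large strips, we deduce that the $L^2$ norms on all the hyperplanes $\{y_i={\rm const}\}$ and $\{t={\rm const}\}$ are comparable. Applying this to $\nabla u$, we get the same for the $H^1$ norms. By density, this holds for all $H^1$ data.

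Now prescribe $H^1$ data on the $n+1$ incoming faces $\{y_i=0\}$ of $Q_0$, with matching traces on the edges. We claim that they are the traces of a global solution with $H^1$ data. We treat the faces $i=0,\dots,n$ in turn. After subtracting the solutions already built, we may suppose that the data vanish on the faces of index $k<i$. We extend the datum on face $i$ to an $H^1$ function on $\{y_i=0\}$ which vanishes whenever $y_k<0$ for some $k<i$, and we solve from this hyperplane. By finite speed of propagation, this solution vanishes on the faces of index $k<i$. The claim follows.

We build $u$ on the cells $Q_l$ by induction on $\sum l_i$, starting from $u=u_0$ in the past, and taking the zero solution when the data vanish. The data on two incoming faces match on their common edge, as one sees by going around the three earlier cells which share this edge. In each generation only finitely many cells carry a nonzero solution. The traces agree across all faces, so $u$ is in $H^1$ of every bounded strip. It is independent of $t$ for $t\le-C\delta$ and for $t\ge T+C\delta$.
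\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{l:approx}, the $\ba^\delta$'s satisfy \eqref{eq:V} uniformly in $\delta$, with $K$ multiplied by a dimensional constant. We choose $C_*$ so large that $\beta_0\le\beta/8$ for $\ba$ and for all the $\ba^\delta$'s.

\emph{The case $B=0$, $f=0$.} Let $u_0\in\mc C_0^\infty$. By Proposition \ref{p:apriori}, the solutions $u^\delta$ of Lemma \ref{l:cells} are bounded in $\mc X^{s/2}$. A subsequence converges in $L^2_{\rm loc}$ to some $u\in\mc X^{s/2}$, equal to $u_0$ for $t\le0$. For fixed $\veps$, $A_j^\delta\d_jP_\veps u^\delta$ tends to $A_j\d_jP_\veps u$ in $\mc D'$, and the error in Lemma \ref{l:product}(i) is uniform in $\delta$. So $Lu=0$. Data in $H^s$ are reached by density.

\emph{Source terms.} Suppose that the homogeneous problem can be solved from every initial time. Let $U$ be the solution with datum $u_0$. Let $U_\tau$ be the solution with datum $f(\tau)$ at time $\tau$, extended by $f(\tau)$ for $t\le\tau$. For a fixed datum, the solution depends continuously in $L^2_{\rm loc}$ on the initial time, by compactness and uniqueness. So we can define
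\begin{equation}\label{eq:Duhamel}
u=U+\int_0^T\one_{\{t>\tau\}}\,U_\tau\,d\tau.
\end{equation}
The product of Lemma \ref{l:product} commutes with cut-offs in time and with this integral. Hence $Lu=f$. Moreover $u-\int_0^tf=U+\int_0^T(U_\tau-f(\tau))\,d\tau$ belongs to $\mc X^{s/2}$. Estimate \eqref{est:main} and the continuity in time follow from Proposition \ref{p:apriori}.

\emph{General $B$.} For fixed $\delta$, the function $\ba^\delta$ satisfies \textbf{(H-2)} with $K=0$. By the two previous steps, its Cauchy problem with $B=0$ is well-posed in $H^s$ without loss. Multiplication by $B(t,\cdot)$ is bounded on $H^s$, since $s<\g$. Picard iteration then gives a solution of $\d_tu+A_j^\delta\d_ju=-Bu$, continuous in time with values in $H^s$. It belongs to $\mc X^{s/2}$, because $\int_0^tf\in\mc X^{s/2}$ for every $f\in L^1(H^s)\cap L^2(L^2)$. Proposition \ref{p:apriori} bounds it uniformly in $\delta$. We pass to the limit as before, and we use \eqref{eq:Duhamel} again.

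Finally, let $u\in H^1(]0,T[\times\R^n)$ with $f=Lu\in L^1(H^s)$. Then $u$ and $\int_0^tf$ both belong to $\mc X^{s/2}$. So $u$ is the solution just constructed, and it satisfies \eqref{est:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Lp}]
By H\"older's inequality, \textbf{(H-2)} holds on $[\tau,t]$ with $K(t-\tau)^{1-1/p}$ in place of $K$. This gives the first assertion. For $p=\infty$, take $C_*$ uniform for indices in $[s/2,s]$, and let $\beta=C_*K$ and $\beta T_*\le s/4$. Theorem \ref{th:main} on $[\tau,t]$ gives $\|U_\tau(t)\|_{H^{s-\beta t}}\le C\|f(\tau)\|_{H^{s-\beta\tau}}$, and similarly for $U$. We conclude by \eqref{eq:Duhamel}, used with the index $s-\beta T_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dual}]
The matrix $S^{-1}$ is a symmetrizer for $\mc A^*$. So, given $t_1\le T$ and $v_1\in H^s$, Theorem \ref{th:main} provides a solution on $[0,t_1]$ of
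$$
\d_tv+A_j^*\d_jv-B^*v=0,\qquad v(t_1)=v_1.
$$
By Lemma \ref{l:product}, $J_\veps v$ solves the same equation up to errors which tend to $0$ in $X'+L^2$. We test $\widetilde Lu$ against $J_\veps v$. Since $u\in X$, we obtain in the limit
$$
(u(t_1),v_1)=(u(0),v(0))+\int_0^{t_1}(\widetilde Lu,v)\,dt.
$$
It remains to use $\|v(t)\|_{H^{s-\beta}}\le C\|v_1\|_{H^s}$.
\end{proof}

\section{Sharpness of the hypotheses}\label{s:sharp}

For the first part of Theorem \ref{th:sharp} we use parametric resonance, as in \cite{C-DG-S}, \cite{C-L} and \cite{C-M-2015}, and we make it travel along the given curve.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) We may assume that $I=\int_0^Tw(t,y(t))\,dt>0$. Let $\kappa_1>0$ be small. By continuity, there are $d>0$ and $0\le b\in\mc C_0^\infty(]0,T[)$ such that $\int b\ge\kappa_1I/2$ and $b(t)\le\kappa_1w(t,x)$ for $|x-y(t)|\le3d$. Let $\zeta\in\mc C_0^\infty(B(0,3d))$, with $0\le\zeta\le1$, equal $1$ on $B(0,2d)$. With $\lambda_k=2^{2^k}$, we set
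$$
\vartheta(t)=\sum_{k\ge k_0}\frac{\log\lambda_k}{\lambda_k}\,\sin(\lambda_kt),\qquad p(t,x)=b(t)\,\vartheta(t)\,\zeta(x-y(t)),
$$
where $k_0$ is so large that $|p|\le1$. The function $\vartheta$ is log-Lipschitz, with an absolute constant. Take $0<\epsilon\le1$ with $|y'|+\epsilon\le c_0$ and $3\epsilon T<d$, and define
$$
\mc A(z,\xi)=(y'(t)\cdot\xi)\,\Id+\epsilon\,\xi_1\begin{pmatrix}0&e^{-p}\\e^p&0\end{pmatrix},\qquad S=\begin{pmatrix}e^p&0\\0&e^{-p}\end{pmatrix}.
$$
Then \textbf{(H-1)} holds, and so does \eqref{eq:profile} if $\kappa_1$ is a small absolute constant.

We pass to the variable $x-y(t)$, and we consider the $x$-independent system obtained by replacing $\zeta$ with $1$. Its solutions with data in $\mc C_0^\infty(B(0,d))$ are smooth in $x$. Indeed, the energy given by $S$, mollified in $t$ at scale $1/|\xi|$, bounds the growth of $\widehat u(t,\xi)$ by a power of $|\xi|$. By the Paley--Wiener theorem, their support spreads with speed at most $3\epsilon$. So they stay in $B(0,2d)$, and they are $H^1$ solutions of the true system.

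Let $\lambda=\lambda_k$, and let $p_k$ be the product of $b$ with the partial sum of $\vartheta$ up to the index $k$. Thus $\lambda|b\vartheta-p_k|\le C\lambda^{-1}\log\lambda$. With
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
the vector $v=e^{i\lambda t\sigma_1/2}e^{p_k\sigma_3/2}\,\widehat u(t,\xi)$ satisfies
$$
v'=\tfrac12\,p_k'\,e^{i\lambda t\sigma_1}\sigma_3\,v+O\big(|\epsilon\xi_1-\lambda/2|+\lambda^{-1}\log\lambda\big)v.
$$
Integrating the oscillating terms by parts, we can write
$$
\tfrac12\,p_k'\,e^{i\lambda t\sigma_1}\sigma_3=\tfrac14\,b\log\lambda\;\sigma_3+Z',\qquad Z(0)=0,\quad Z=O(\lambda^{-1}\log\lambda).
$$
Then $\widetilde v=(\Id+Z)^{-1}v$ solves
$$
\widetilde v\,'=\Big(\tfrac14\,b\log\lambda\;\sigma_3+O\big(|\epsilon\xi_1-\lambda/2|+\lambda^{-1}\log^2\lambda\big)\Big)\widetilde v.
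$$
On any time interval, the propagator of the diagonal part has norm $\lambda^{\frac14\int b}$, and this norm is attained on the vector $(1,0)$. By Duhamel's formula, if $\widehat u(0,\xi)$ is parallel to $(1,0)$, then
$$
|\widehat u(T,\xi)|\ge C^{-1}\lambda^{\kappa_1I/8}\,|\widehat u(0,\xi)|,
$$
provided $k$ is large and $|\epsilon\xi_1-\lambda/2|$ is below a fixed small constant. We take $u(0,x)=g(x)e^{i\lambda x_1/(2\epsilon)}(1,0)$, with $g\in\mc C_0^\infty(B(0,d))$ and $\widehat g(0)\ne0$. Then
$$
\|u(T)\|_{H^{s-\beta}}\ge C^{-1}\lambda^{\kappa_1I/8-\beta}\,\|u(0)\|_{H^s}.
$$
Letting $k\to\infty$, we obtain (i) with $\kappa=\kappa_1/8$.

(ii) Let $n=m=1$, $S=1$ and $c<c_1<c_0$. Set $A_1=0$ for $x<c_1t$ and $A_1=c_0$ for $x\ge c_1t$. Curves of speed at most $c$ cross the line $x=c_1t$ transversally, so \textbf{(H-2)} holds with $K=0$. The Lipschitz function
$$
u(t,x)=\max\Big(0,\ \min\Big(\frac x{c_1},\ \frac{c_0t-x}{c_0-c_1}\Big)\Big)
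$$
satisfies $\d_tu+A_1\d_xu=0$ and $u(0,\cdot)=0$, and it is not identically zero.
\end{proof}

\end{document}
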